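\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{conv}[thrm]{Convention}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
The local flatness theorem for paracontact structures is proved for structures whose curvature is only a distribution, and the exact range of Sobolev exponents is found. In dimension $2n+1>3$, a bounded structure with one horizontal derivative in $L^p$, $p\ge 2n+2$, is locally paracontact conformal to the hyperbolic Heisenberg group if and only if its Nijenhuis tensor and its paracontact conformal curvature vanish. In dimension three the corresponding result holds for bounded structures with two horizontal derivatives in $L^2$. An example shows that both statements fail for every smaller exponent. The positive results hold also for CR structures of any signature.
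\end{abstract}

\title[The sharp local flatness theorem]{Paracontact curvature in Sobolev classes\\ and the sharp local flatness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(M,\eta)$ be a smooth contact manifold of dimension $2n+1$ and $\mathbb H=Ker\,\eta$. A paracontact hermitian structure on $M$ is an endomorphism $I$ of $\mathbb H$ with $I^2=id$ and $d\eta(IX,IY)=-d\eta(X,Y)$. Equivalently, it is a splitting $\mathbb H=H^+\oplus H^-$ into Legendrian subbundles. It is integrable if its Nijenhuis tensor $N$ vanishes, which is automatic for $n=1$. The flat model is the hyperbolic Heisenberg group $(\bG,\eta,I_0)$.

Ivanov, Vassilev and Zamkovoy \cite{IVZ} proved that a smooth integrable structure is locally paracontact conformal (pc conformal) to $\bG$ exactly when a tensor $W^{pc}$ vanishes, if $n>1$, or a tensor $F$ vanishes, if $n=1$. In the theory of parabolic geometries \cite{T,Tak,CS}, which covers smooth non-integrable structures as well, $N$, $W^{pc}$ and $F$ are the components of the harmonic curvature. A recent derivation from this point of view is given by Aldape \cite{Al}.

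These proofs differentiate the curvature and apply the Frobenius theorem. The statement needs much less to make sense. Put
\[
Q=2n+2,\qquad m=1\ \text{ if } n>1,\qquad m=2\ \text{ if } n=1,
\]
and let $S^{l,p}$ be the Folland--Stein space of functions with $l$ horizontal derivatives in $L^p$. The tensors $W^{pc}$ and $F$ contain $2m$ horizontal derivatives of $I$, and they are distributions as soon as $I\in L^\infty\cap S^{m,2}$, see Section~\ref{s:weak}. We determine the exponents $p$ for which the flatness theorem holds in $L^\infty\cap S^{m,p}$.

\begin{dfn}\label{d:chart}
Let $I\in L^\infty_{loc}\cap S^{m,p}_{loc}$, $Q/m\le p<\infty$. A \emph{flat chart} is a homeomorphism $\Phi\in W^{1,2}_{loc}$ of an open subset of $M$ onto an open subset of $\bG$ such that, almost everywhere, $\Phi^*\eta=\lambda\eta$ with $\lambda>0$, and the horizontal differential $\Phi'=\Phi_*|_{\mathbb H}$ satisfies
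\[
\Phi'I=I_0\Phi',\qquad \Phi'\in S^{1,1}_{loc},\qquad (\Phi')^{-1}X\Phi'\in S^{m-1,p}_{loc}
\]
for smooth horizontal fields $X$. We call $I$ \emph{locally pc conformally flat} if flat charts cover $M$.
\end{dfn}

Our main results are the following two theorems.

\begin{thrm}\label{main1}
Let $I$ be a locally bounded paracontact hermitian structure on $(M^{2n+1},\eta)$.
\begin{enumerate}
\item[i)] If $n>1$ and $I\in S^{1,p}_{loc}$, $2n+2\le p<\infty$, then $I$ is locally pc conformally flat if and only if $N=0$ and $W^{pc}=0$ as distributions.
\item[ii)] If $n=1$ and $I\in S^{2,p}_{loc}$, $2\le p<\infty$, then $I$ is locally pc conformally flat if and only if $F=0$ as a distribution.
\end{enumerate}
If $mp>Q$, then $\Phi'$ and its inverse are continuous and of class $S^{m,p}_{loc}$. If $I$ is smooth, the charts can be taken smooth.
\end{thrm}

\begin{thrm}\label{main2}
For every $n\ge1$ there is a bounded paracontact hermitian structure $I$ on $(\bG,\eta)$ with the following properties.
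\begin{enumerate}
\item[i)] $I\in S^{m,p}_{loc}$ for all $p<Q/m$.
\item[ii)] On $\bG\setminus\{0\}$ it is smooth, integrable and locally pc conformally flat. If $n>1$, then $N=0$ and $W^{pc}=0$ as distributions on all of $\bG$.
\item[iii)] No continuous injective map of a neighborhood of $0$ into $\bG$ sends the leaves of $H^+$ in the punctured neighborhood into leaves of the flat structure.
\end{enumerate}
\end{thrm}

Thus the flatness theorem holds in $L^\infty\cap S^{m,p}$ precisely for $mp\ge Q$. At the endpoint $I$ need not be continuous. In dimension three the theorem covers the whole class $L^\infty\cap S^{2,2}$ in which we define $F$. In higher dimensions the corresponding statement for $L^\infty\cap S^{1,2}$ is false. A special case of Theorem~\ref{main1} is

\begin{cor}
The local flatness theorem holds for Lipschitz structures if $n>1$, and for structures of class $C^{1,1}$ if $n=1$.
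\end{cor}

We know of no earlier flatness theorem for paracontact structures without pointwise curvature. The closest results concern two related geometries. The question of a low regularity Weyl--Schouten theorem was raised by Iwaniec and Martin \cite[Section 2.7]{IM}. For Riemannian metrics in dimension $d\ge4$, Liimatainen and Salo \cite{LS} proved it in $C^s$, $s>1$, and Julin, Liimatainen and Salo \cite{JLS} in $W^{1,d}\cap C^\alpha$, $\alpha>0$, using $d$-harmonic coordinates. In CR geometry, Kossovskiy and Zaitsev \cite{KZ} proved that a strictly pseudoconvex $C^6$ hypersurface in $\mathbb C^2$ with vanishing Cartan curvature is spherical, and gave criteria of another kind for rougher hypersurfaces. We return to the CR case in Section~\ref{s:cr}. The structure in Theorem~\ref{main2} is discontinuous at the origin, and we do not decide whether continuity of $I$ allows a smaller exponent.

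Like \cite{IVZ}, we look for a conformal factor which annihilates a Schouten-type tensor. In place of the Frobenius theorem we use a homotopy formula on a fixed domain (Section~\ref{s:poin}) and only the first of the differential Bianchi identities. For $n>1$ this identity contains products which are not defined a priori, and we obtain it through a smoothing adapted to the curvature. For $n=1$ the endpoint requires an inequality of Bourgain--Brezis type.

\begin{conv}\label{conv}
\begin{enumerate}[a)]
\item $X$ stands for the left-invariant horizontal fields $X_1,\dots,X_{2n}$ of $\bG$, and $X^J$ for a product of $|J|$ of them. For $l>0$, $S^{-l,q}$ consists of the sums of $X^Jf_J$, $|J|\le l$, $f_J\in L^q$.
\item Balls $B(x,r)$ are Carnot--Carath\'eodory balls, $\delta_r$ are the dilations, and $\mathcal M$ is the maximal operator. We write $f^r(x)=\int\chi(y)f(x\,\delta_ry)\,dy$, where $\chi\in C_c^\infty(B(0,1))$ has integral one.
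\item We use freely the Sobolev--Poincar\'e, Morrey and Trudinger inequalities, with $Q$ as the dimension \cite{Fo,HK}. We also use the following consequence of \cite{Fo} and duality. Let $\nu\in\{1,2\}$, and let a compactly supported kernel be smooth off the origin and, up to a smooth function, homogeneous of degree $\nu-Q$. Then convolution with it maps $S^{l,q}$ to $S^{l+\nu,q}$ for $l\in\mathbb Z$, $1<q<\infty$.
\end{enumerate}
\end{conv}

\section{Paracontact structures of Sobolev class}

\subsection{The hyperbolic Heisenberg group}
Let $\g=\mathfrak{sl}(n+2,\R)=\g_{-2}\oplus\dots\oplus\g_2$ be graded by blocks of sizes $1,n,1$, with grading element $E$. The group $\bG$ has Lie algebra $\g_-=\g_{-1}\oplus\g_{-2}$ and exponential coordinates $(z,t)$. Its Maurer--Cartan form is
\[
\omega^0=dz+\eta,\qquad \eta=dt-\tfrac12[z,dz],
\]
with dual frame $X_1,\dots,X_{2n},\xi$. The structure $I_0$ is $\pm1$ on the two blocks of $\g_{-1}$.

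Let $Sp$ be the symplectic group of $\g_{-1}$ and $G_0'$ the centralizer of $I_0$ in $Sp$. Then $\g_0=\R E\oplus\g_0'$. Each $B\in Sp$ defines an automorphism $\phi_B(z,t)=(Bz,t)$. If $C^\dagger$ is the symplectic adjoint of a matrix $C$, then $\pi(C)=C(C^\dagger C)^{-1/2}$ retracts a neighborhood of $Sp$ onto $Sp$, and $\pi(BC)=B\pi(C)$ for $B\in Sp$.

By the Darboux theorem we may work on an open subset of $(\bG,\eta)$. Then $I$ is a map into $\mathcal O=\{AI_0A^{-1}:A\in Sp\}$. A \emph{frame} is a map $A$ into $Sp$ with $I=AI_0A^{-1}$.

\begin{lemma}\label{l:frame}
If $I\in L^\infty\cap S^{m,p}$ and $mp\ge Q$, then locally $I$ has a frame in $L^\infty\cap S^{m,p}$.
\end{lemma}
\begin{proof}
We have $XI\in L^{mp}_{loc}$. By the Poincar\'e inequality $I^r$ is uniformly close to $\mathcal O$ for $r\le r_0$. Its projection $I_r$ to $\mathcal O$ satisfies $|XI_r|+|\partial_rI_r|\le C\min(G,1/r)$, where $G=\mathcal M|XI|$.

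Reduce the principal bundle $Sp\to\mathcal O$ to a maximal compact subgroup of $G_0'$, and choose a connection $\vartheta$ on the reduction. Lift $I_{r_0}$ over a small contractible neighborhood, and continue the lift to $A_r$ by parallel transport in $r$. The $A_r$ are uniformly bounded. The derivative $\partial_r\,\vartheta(XA_r)$ is the curvature of $\vartheta$ evaluated on $(\partial_rI_r,XI_r)$. Hence
\[
|XA_r|\le C\Bigl(1+G+\int_0^{r_0}\min(G,1/r)^2\,dr\Bigr)\le C(1+G).
\]
Since $|\partial_rA_r|\le CG$, the $A_r$ converge almost everywhere to a frame $A\in L^\infty\cap S^{1,mp}$. If $n=1$ the reduction is a covering of $\mathcal O$. Then $XA$ is $XI$ times a smooth function of $A$, so $A\in S^{2,p}$.
\end{proof}

\subsection{The canonical connection}\label{s:conn}
Give $dz$ weight $1$, $\eta$ weight $2$ and $\g_j$ weight $j$. We write $\alpha^{(k)}$ for the part of total weight $k$ of a vector-valued form. Given a smooth frame $A$, we use the coframe $(A^{-1}dz,\eta)$ to regard $\g$-valued forms as cochains of $\g_-$. Let $\partial$ be the Lie algebra differential, $\partial^*$ the Kostant codifferential and $\cH^k=Ker\,\partial\cap Ker\,\partial^*$. By Kostant's theorem \cite{K}, \cite[Section 4.2.3]{CS}:
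\begin{itemize}
\item $\cH^1\cong\spa/\g_0'$ has weight $0$;
\item $\cH^2$ has weights $1$ and $2$ if $n>1$;
\item $\cH^2$ has weight $4$ and takes values in $\g_1$ if $n=1$.
\end{itemize}
In particular, a closed $1$-cochain of positive weight is $\partial\Upsilon$ with $\Upsilon\in\g_1\oplus\g_2$, and it is determined by its $E$-component.

There is a unique $\g$-valued $1$-form $\omega=\omega_{-2}+\dots+\omega_2$ with $\omega_{-2}=\eta$, $\omega_{-1}|_{\mathbb H}=A^{-1}dz$ and zero $E$-component, whose curvature $\kappa=d\omega+\frac12[\omega,\omega]$ satisfies $\partial^*\kappa=0$. Indeed, $\kappa^{(0)}=0$, and $\kappa^{(k)}-\partial\omega^{(k)}$ depends only on the lower weights of $\omega$. So the $\omega^{(k)}$ are found successively by linear algebra.

This is the normal Cartan connection in the gauge given by $\eta$ and $A$, and $\omega_0|_{\mathbb H}$ is the horizontal part of the canonical connection. The harmonic part $\kappa_H$ of $\kappa$ is the pair $(N,W^{pc})$ if $n>1$, and we call it $F$ if $n=1$. For integrable structures these are, up to normalization, the invariants of \cite{IVZ}, see \cite{Al}.

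Let $u$ be a further function. A \emph{differential polynomial of weight $k$} is a sum of terms $c(A)X^{J_1}f_1\cdots X^{J_i}f_i$, where $c$ is smooth, each $f_\nu$ is $u$ or an entry of $A$, $|J_\nu|\ge1$ and $\sum|J_\nu|=k$. Note that $\xi$ is a commutator of horizontal fields. By construction, $\omega^{(k)}$ and $\kappa^{(k)}$ are differential polynomials of weight $k$ in $A$. We write $\cG$ and $\cG_2$ for any differential polynomial of weight $1$ and $2$, respectively, and $*$ for a bilinear expression with coefficients $c(A)$.

\subsection{The curvature as a distribution}\label{s:weak}
For smooth $I$ the harmonic curvature is a tensor on $\mathbb H$, whose coefficients are differential polynomials in $I$ of weight at most $2m$. By the Leibniz rule, such a polynomial is a sum of horizontal derivatives of products containing only derivatives of order at most $m$. These products are locally integrable for $I\in L^\infty\cap S^{m,2}$. This defines $N$, $W^{pc}$ and $F$ as distributions.

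Suppose $A$ is bounded and $A,u\in S^{m,Q/m}_{loc}$. The smooth pairs $(\pi(A^r),u^r)$ converge to $(A,u)$ in this space, with $\pi(A^r)$ bounded. Differential polynomials of weight at most $2m$ then converge as distributions, so \emph{identities of weight at most $2m$ persist for $(A,u)$}. A vanishing polynomial of such weight may be multiplied by $c(A)$, because $c(A)$ times a test function is a bounded $S^{m,Q/m}$-limit of test functions. In particular, the vanishing of $\kappa_H$ can be read in any frame given by Lemma~\ref{l:frame}.

\section{The Bianchi identities}

The identity $d\kappa+[\omega,\kappa]=0$ expresses $\partial\kappa^{(k)}$ through the lower weights of $\kappa$. Since $\partial^*\kappa=0$, induction shows that each $\kappa^{(k)}$ is linear in $\kappa_H$ and its horizontal derivatives, with differential polynomials of complementary weight as coefficients. For $n>1$ we write $\cZ$ for any expression of the form
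\[
\cZ=c(A)W^{pc}+c(A)XN+\cG*N .
\]
Then $\kappa^{(1)}=N$, $\kappa^{(2)}=\cZ$ and $\kappa^{(3)}=X\cZ+\cG*\cZ$. For $n=1$ we have $\kappa^{(k)}=0$ for $k\le3$ and $\kappa^{(4)}=F$.

\subsection{Three complexes}\label{s:bgg}
For a graded $\g_-$-module $\VV$ let $d^\VV=d+\omega^0\wedge$ act on $\VV$-valued forms on $\bG$, now written in the coframe $(dz,\eta)$. We use the Bernstein--Gelfand--Gelfand construction \cite{CSS,CD} in the following form. There are left-invariant differential operators $\Pi$, from forms to $\cH^k$-valued functions, and $\cI$, in the opposite direction, such that with $D_k=\Pi d^\VV\cI$,
\begin{equation}\label{bgg}
\Pi\,\cI=1,\qquad \Pi d^\VV=D_k\Pi,\qquad d^\VV\cI=\cI D_k .
\end{equation}
The entry of such an operator from weight $k$ to weight $k'$ is homogeneous of horizontal order $k'-k$, and vanishes if $k'<k$. The part of $\Pi$ of order zero is the harmonic projection, and $\Pi$ equals this projection on $Ker\,\partial^*$.

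We take $\VV=\g$, $\VV=\R$ (the Rumin complex \cite{Ru}), and
\[
\VV=V:=\g/(\g_-\oplus\g_0')\cong\R E\oplus\g_1\oplus\g_2 .
\]
The Killing form identifies $V$ with the dual of $\g_-\oplus\R E$. So $Sp$ acts on $V$, compatibly with its action on $\g_-$. As a $\g_-$-module, $V$ is the standard representation of $\spa(2n+2,\R)$ with its contact grading.

Put $w=1$ for $\VV=\R$ and $w=2$ for $\VV=V$. By Kostant's theorem, in both cases $\cH^0=\R$ has weight $0$, $\cH^1=S^w\g_{-1}^*$ has weight $w$, and $\cH^2$ has weight $w+m$. Thus $D_0$ is the horizontal differential or the symmetrized horizontal Hessian, and $D_1$ has order $m$. For $n=1$ and $\VV=V$ we have $\cH^2=S^2\g_{-1}$, $\cH^3=\R$ and, up to a constant, $D_2\phi=\sum X_iX_j\phi^{ij}$.

\subsection{Paracontact conformal transformations}
Let $A$ and $u$ be smooth. There is a unique $\Upsilon=\Upsilon_1+\Upsilon_2\in\g_1\oplus\g_2$ for which the gauge transform
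\[
\hat\omega=e^{-\Upsilon}\omega e^{\Upsilon}+e^{-\Upsilon}de^{\Upsilon}
\]
has $E$-component $du$. Here $\Upsilon_1=c(A)Xu$, and $\Upsilon_2$ is a differential polynomial of weight $2$. This gauge corresponds to the contact form $e^{-2u}\eta$. The curvature $\hat\kappa=e^{-\Upsilon}\kappa e^\Upsilon$ has the same schematic form as $\kappa$. Put
\[
\hat\omega_0=du\,E+\Gamma,\qquad \varpi=A\cdot(\hat\omega_1+\hat\omega_2),\qquad \hat L=\Pi\varpi ,
\]
where $\Gamma$ is $\g_0'$-valued and $\varpi$ is $V$-valued. The symmetric tensor $\hat L$ is the Schouten-type tensor of $e^{-2u}\eta$. Let $L$ be its value for $u=0$.

\begin{prop}\label{p:bianchi}
For smooth $A$ and $u$ we have
\begin{equation}\label{lhat}
\hat L=L-D_0u+\cG*Xu .
\end{equation}
\begin{enumerate}
\item[i)] If $n>1$, then $\varpi^{(2)}=\hat L+\cZ$ and
\begin{equation}\label{b1}
D_1\hat L=\cG*\hat L+X\cZ+\cG*\cZ .
\end{equation}
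\item[ii)] If $n=1$, then $\varpi^{(2)}=\hat L$, $\varpi^{(3)}=X\hat L+\cG*\hat L$, and
\begin{gather}
D_1\hat L=X(\cG*\hat L)+\cG_2*\hat L+c(A)F,\label{b2}\\
F=XX(c(A)\hat L)+X(\cG*\hat L)+\cG_2*\hat L.\label{b3}
\end{gather}
\end{enumerate}
\end{prop}
\begin{proof}
Denote the projection $\g\to V$ by a bar. Expanding the gauge transformation gives
\[
\varpi=A\cdot\bar\omega+d^V(A\cdot\Upsilon-uE)+\cG*Xu+(\text{terms of weight}\ge3),
\]
where $\cG*Xu$ has weight $2$. Applying $\Pi$ yields \eqref{lhat}.

Modulo $\g_-\oplus\g_0'$ the structure equation reads
\[
\hat\kappa\equiv d\hat\omega_++[\hat\omega_-,\hat\omega_+]+[\hat\omega_0,\hat\omega_+]+\tfrac12[\hat\omega_1,\hat\omega_1],\qquad \hat\omega_\pm=\hat\omega_{\pm1}+\hat\omega_{\pm2}.
\]
We apply $A$ to it and note that $A\cdot\hat\omega_-=\omega^0+\cG\,\eta$. This gives
\begin{equation}\label{struct}
d^V\varpi=A\cdot\bar{\hat\kappa}+\mathcal Q,
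\end{equation}
where $\mathcal Q$ begins in weight $3$, with $\mathcal Q^{(3)}=\cG*\varpi^{(2)}$ and $\mathcal Q^{(4)}=\cG*\varpi^{(3)}+\cG_2*\varpi^{(2)}$.

The form $\varpi$ begins with $\varpi^{(2)}$, which is a bilinear form on $\mathbb H$ with symmetric part $\hat L$. Weight $2$ of \eqref{struct} says that its skew part is $\cZ$ if $n>1$, and zero if $n=1$. Since $\partial$ is injective on $1$-cochains of weight $3$, weight $3$ of \eqref{struct} gives the formula for $\varpi^{(3)}$ when $n=1$. Applying $\Pi$ to \eqref{struct} and using \eqref{bgg} proves \eqref{b1} and \eqref{b2}.

Finally, for $n=1$, $F$ is the harmonic part of $\bar{\hat\kappa}^{(4)}$. The component $\hat\omega^{(4)}$ contributes to it only a $\partial$-exact term. So \eqref{struct} also gives \eqref{b3}.
\end{proof}

\subsection{Necessity in Theorem~\ref{main1}}
Let $\Phi$ be a flat chart and $\beta=\Phi^*\omega^0$. Then $d\beta+\frac12[\beta,\beta]=0$, so $\Phi'$ is conformally symplectic with factor $\lambda=e^{-2u}$. Therefore $\Phi'=e^{-u}gA^{-1}$ with $g\in G_0'$. By Definition~\ref{d:chart}, $Xu$ and $g^{-1}Xg$ lie in $S^{m-1,p}_{loc}\subset L^Q_{loc}$.

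The Trudinger inequality for $u$ and $\log|g|$ shows that $\gamma=e^{uE}g$ and its inverse lie in $S^{1,q}_{loc}$ for all $q<Q$. Thus we can form $\omega'=\gamma^{-1}\cdot\beta+\gamma^{-1}d\gamma$, and its curvature vanishes in weights at most $2$. The forms $\omega'$ and $\hat\omega$ have the same part of weight zero and the same $E$-component.

It follows that $\hat\kappa^{(1)}=\partial(\hat\omega^{(1)}-\omega'^{(1)})$. Since $\hat\kappa^{(1)}=\kappa^{(1)}$ is $\partial^*$-closed, it vanishes, and $\hat\omega^{(1)}=\omega'^{(1)}$. Now $\hat\kappa^{(2)}=\kappa^{(2)}$, and the same argument gives $\kappa^{(2)}=0$ and $\hat\omega^{(2)}=\omega'^{(2)}$. For $n>1$ this means $N=0$ and $W^{pc}=0$. For $n=1$ we get $\hat L=0$, because $\omega'$ has no $\g_1$-component, and then $F=0$ by \eqref{b3}.

\section{The basic example. Proof of Theorem~\ref{main2}}

We collapse a Legendrian arc of the flat model to a point. On $\R^{2n+1}$ take coordinates $s$ and $\zeta=(v,q_2,\dots,q_n,p_2,\dots,p_n,y)$, and the contact form $dy-v\,ds-\sum p_jdq_j$. To $(s,\zeta)$ associate the point $(q_0,\dots,q_n)\in\R^{n+1}$ with
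\[
q_0=y\cos s-v\sin s,\qquad q_1=y\sin s+v\cos s,
\]
and the hyperplane through it annihilated by $\cos s\,dq_0+\sin s\,dq_1-\sum p_jdq_j$. This is a local contact diffeomorphism into the flag manifold of $\R P^{n+1}$. It induces a smooth flat structure $I_\flat$, whose $H^-$-leaves fix the point and whose $H^+$-leaves fix the hyperplane.

Put $\sigma=s-\pi/2$ and $t=y-\frac12(v\sigma+\sum p_jq_j)$. This identifies our contact manifold with $\bG$. Let $Y_0$ generate the contracting dilations $\delta_{e^{-r}}$. The linear system
\[
\dot q_0=-(2+\eps)q_0,\qquad \dot q_1=-(2-\eps)q_1,\qquad \dot q_j=-q_j\quad(j\ge2)
\]
lifts to a contact field $Y_1$ preserving $I_\flat$. Along $Y_1$ we have $\dot\sigma=\eps\sin2\sigma$, and $\zeta$ satisfies a linear system with coefficients depending on $\sigma$. Up to $O(\eps)$, this system is $\dot v=-2v$, $\dot y=-2y$, $\dot q_j=-q_j$, $\dot p_j=-p_j$. Fix $\eps>0$ so small that $Y_1|\zeta|^2\le-|\zeta|^2$.

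Let $f$ be smooth and even, with $f=0$ on $[0,\pi/2]$, $f'>0$ on $(\pi/2,\infty)$ and $f(3\pi/4)=1$. Both $Y_0$ and $Y_1$ point strictly into the compact set
\[
\mathcal N=\{f(\sigma)+|\zeta|^2\le1\}
\]
along its boundary. The points which stay in $\mathcal N$ for all negative times form the set $\{0\}$ for $Y_0$, and the arc $\Lambda=\{\zeta=0,\ |\sigma|\le\pi/2\}$ for $Y_1$.

The contact fields $Y_\lambda=(1-\lambda)Y_0+\lambda Y_1$, $0\le\lambda\le1$, are complete and point into $\mathcal N$. Their flows give open embeddings of $\partial\mathcal N\times\R$. By pull-back we get a smooth family of translation invariant contact structures on $\partial\mathcal N\times\R$. In the proof of Gray's stability theorem \cite[Theorem 2.2.2]{Ge} the generating field is canonical. Here it is therefore translation invariant, and complete since $\partial\mathcal N$ is compact. So the structures for $\lambda=0$ and $\lambda=1$ are related by a diffeomorphism commuting with translations.

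We obtain a contact diffeomorphism $\Psi$ of $\bG\setminus\{0\}$ onto an open set containing $\mathcal N\setminus\Lambda$, which conjugates $Y_0$ to $Y_1$. Moreover $\Psi^{-1}(x)\to0$ as $x\to\Lambda$.

Put $I=\Psi^*I_\flat$. This structure is smooth and flat on $\bG\setminus\{0\}$, and it is invariant under dilations. Hence $|X^JI|\le C_J\,\mathrm{dist}(0,x)^{-|J|}$, which proves i). For $n>1$ the tensor $N$ is a function which vanishes almost everywhere. The distribution $W^{pc}$ is supported at $0$ and homogeneous of degree $-2>-Q$, so it is zero. This proves ii).

For $|\sigma_0|\le\pi/2$ and small $\rho$, the sets $\{\sigma=\sigma_0,\ p=0,\ y=0,\ v>0,\ |\zeta|<\rho\}$ are disjoint connected $n$-dimensional integral manifolds of $H^+$. Their preimages under $\Psi$ lie in a prescribed neighborhood of $0$, and each has $0$ in its closure. The leaves of the flat structure on $\bG$ are closed. So a map $\Phi$ as in iii) would send all these preimages into the single leaf through $\Phi(0)$. By invariance of domain this leaf, a copy of $\R^n$, would contain uncountably many disjoint open sets. This is impossible, and the proof is complete. \qed

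\section{A Poincar\'e lemma without loss of domain}\label{s:poin}

The homotopy operators of Baldi, Franchi and Pansu \cite{BFP} combine a left-invariant parametrix with a Euclidean homotopy, and pass from a ball to a smaller one. We follow the same scheme, but we let the scale of the parametrix shrink at the boundary, so that the operators can be iterated. Let
\[
\Omega=\{|z|^2+t^2<1\},\qquad \varrho=\sqrt{1-t^2},\qquad \mu=\varrho-|z|^2/\varrho .
\]
Since $|z|\le\varrho$ and $X_j=\partial_{z_j}+O(|z|)\partial_t$, we have $|X^J\mu|\le C_J\varrho^{1-|J|}\le C_J\mu^{1-|J|}$ for $|J|\ge1$. Also $\mu\to0$ at $\partial\Omega$. Hence, for small $c>0$, the balls $B(x,4c\mu(x))$ lie in $\Omega$, and on them $\mu$ is comparable to $\mu(x)$.

Let $\cS^{l,q}_a$ be the space of distributions on $\Omega$ with finite norm
\[
\|f\|_{l,q,a}=\sup_{x\in\Omega}\ \mu(x)^a\,\bigl\|f(x\,\delta_{c\mu(x)}\,\cdot\,)\bigr\|_{S^{l,q}(B(0,1))}.
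\]
A smaller $c$ gives an equivalent norm. Local embeddings and product estimates carry over to these spaces, the lower indices being added in products. Moreover $X$ maps $\cS^{l,q}_a$ to $\cS^{l-1,q}_{a+1}$, and $L^q(\Omega)\subset\cS^{0,q}_a$ if $aq\ge Q$.

\begin{prop}\label{p:poin}
For $\VV=\R$ or $V$ there are linear operators $R_0,R_1$ such that every $\cH^1$-valued distribution $f$ on $\Omega$ satisfies
\begin{equation}\label{hom}
f=D_0R_0f+R_1D_1f .
\end{equation}
For $l\in\mathbb Z$, $1<q<\infty$ and $a\ge0$, the operators
\[
R_1:\cS^{l-m,q}_{a+w+m}\to\cS^{l,q}_{a+w},\qquad XR_0:\cS^{l,q}_{a+w}\to\cS^{l+w-1,q}_{a+1}
\]
are bounded. If $a>0$, so is $R_0:\cS^{l,q}_{a+w}\to\cS^{l+w,q}_a$.
\end{prop}
\begin{proof}
Let $\mathcal F^{l,q}_a$ be the space of forms whose part of weight $k$ has coefficients in $\cS^{l-k,q}_{a+k}$. The operators $d$ and $d^\VV$ are bounded on it. Steps 1--3 concern scalar forms.

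\emph{Step 1. A left-invariant parametrix.} Let $\rho_y$ be right translation and $S_r=\int\chi(y)\rho^*_{\delta_ry}\,dy$. The velocity $r\partial_r\rho_{\delta_ry}$ is a left-invariant field $Y$. Cartan's formula gives $r\partial_rS_r=dk_r+k_rd$ with $k_r=\int\chi(y)\rho^*_{\delta_ry}i_Y\,dy$. Thus
\[
1-S_r=dK_r+K_rd,\qquad K_r=-\int_0^rk_{r'}\,\frac{dr'}{r'} .
\]
The operators $S_r$ and $k_r$ are the dilates of $S_1$ and $k_1$, which have smooth compactly supported kernels. Since $\rho_y^*dz=dz$ and $\rho_y^*\eta=\eta-[y,dz]$, each entry of $k_r$ lowers the weight by $\nu=1$ or $2$. The corresponding entry of $K_r$ is a kernel as in Convention~\ref{conv} c), so it gains $\nu$ derivatives. The difference $K_r-K_{r'}$ has a smooth kernel.

\emph{Step 2. A parametrix on $\Omega$.} Take a partition of unity $\varphi_j=\varphi(2^j\mu)$, and $r_j=c'2^{-j}$ with $c'$ small. By Step 1 and scaling, $K=\sum\varphi_jK_{r_j}$ is bounded on every $\mathcal F^{l,q}_a$. The operator
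\[
S=1-dK-Kd=\sum\varphi_jS_{r_j}-\sum d\varphi_j\wedge K_{r_j}
\]
commutes with $d$. Because $\sum d\varphi_j=0$, where $\mu$ is comparable to $2^{-i}$ we may replace $K_{r_j}$ in the last sum by $K_{r_j}-K_{r_i}$. So $S$ is smoothing at the scale $\mu$. Let $|\cdot|_\mu$ be the norm of the metric $\mu^{-2}|dz|^2+\mu^{-4}\eta^2$. Then $S$ maps $\mathcal F^{l,q}_a$ to the smooth forms with $|\alpha|_\mu\le C\mu^{-a}$, and it maps these back to $\mathcal F^{l,q}_a$.

\emph{Step 3. Smooth forms.} Contract $\Omega$ to the $t$-axis by $P_\lambda(z,t)=(\lambda z,t)$, and then along the axis to $0$. The classical homotopy operator $H$ of this contraction satisfies $dH+Hd=1$ in positive degrees.

Put $\mu_\lambda=\mu\circ P_\lambda=\mu+(1-\lambda^2)|z|^2/\varrho$. Treating $|z|\ge\varrho/2$ and $|z|<\varrho/2$ separately, we see that
\[
\mu+(1-\lambda)|z|\le C\mu_\lambda .
\]
Since $P_\lambda^*\eta=\eta+\frac12(1-\lambda^2)[z,dz]$, the differential of $P_\lambda$ has norm at most $C\mu/\mu_\lambda$. The velocity $\partial_\lambda P_\lambda$ is horizontal, of length $|z|/\mu_\lambda$. Let $\alpha$ be a $k$-form with $|\alpha|_\mu\le\mu^{-a}$. The first part of the contraction contributes to $|H\alpha|_\mu$ at most
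\[
C\mu^{k-1}\int_0^1\frac{|z|\,d\lambda}{(\mu+(1-\lambda)|z|)^{a+k}}\le C\mu^{-a},
\]
provided $a+k>1$. The second part occurs only for $k=1$. If $a>0$, it contributes at most $\int_0^{|t|}\varrho^{-2-a}dt'\le C\varrho^{-a}\le C\mu^{-a}$.

Now $h=K+SK+SHS$ satisfies $dh+hd=1$ in positive degrees. It is bounded on $\mathcal F^{l,q}_a$ for $a\ge0$, except on $1$-forms when $a=0$. In that case $dh=1-hd$ is still bounded.

\emph{Step 4. Coefficients.} Let $h$ act componentwise on $\VV$-valued forms, and write $d^\VV=d+\mathsf a$. In positive degrees $d^\VV h+hd^\VV=1+\mathsf n$, where $\mathsf n=\mathsf ah+h\mathsf a$. This operator commutes with $d^\VV$, and it is nilpotent because it lowers the weight in $\VV$.

A component with values of weight $j$ lies in the scalar space $\mathcal F^{l-j,q}_{a+j}$. So the exception in Step 3 concerns only values of weight zero. These are annihilated by $\mathsf a$, and therefore $\mathsf n$ is bounded. The operator $\mathcal K=h(1+\mathsf n)^{-1}$ satisfies $d^\VV\mathcal K+\mathcal Kd^\VV=1$ on $1$-forms. Let $R_0$ and $R_1$ be $\Pi\mathcal K\cI$ on $\cH^1$ and $\cH^2$. Then \eqref{hom} follows from \eqref{bgg}, and the bounds follow from those for $h$ and $dh$.
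\end{proof}

\section{Converse problem. Proof of Theorem~\ref{main1}}

Suppose $\kappa_H=0$, and take a frame $A$ as in Lemma~\ref{l:frame}. Since $mp\ge Q$, after a translation and a dilation we may assume that on a fixed neighborhood of $\overline\Omega$
\[
\|XA\|_{L^{mp}}+\|X^mA\|_{L^p}\le\eps ,
\]
with $\eps$ as small as we wish. Constants below depend only on $n$, $p$ and $\|A\|_\infty$.

\subsection{The conformal factor}\label{s:factor}
The Sobolev inequality shows that $*$ maps $\cS^{m-1,p}_1\times\cS^{m-1,p}_1$ to $\cS^{m-2,p}_2$. Also $\|XA\|_{m-1,p,1}+\|L\|_{m-2,p,2}\le C\eps$. Write the last term of \eqref{lhat} as $\mathcal B_A(Xu)$, so that $\mathcal B_A(v)=XA*v+v*v$. By Proposition~\ref{p:poin} for $\VV=V$ and the contraction principle, the equation
\begin{equation}\label{fix}
v=XR_0\bigl(L+\mathcal B_A(v)\bigr)
\end{equation}
has a solution with $\|v\|_{m-1,p,1}\le C\eps$. Put $f=L+\mathcal B_A(v)$ and $u=R_0f$, so that $Xu=v$. Then $\hat L=f-D_0u$. Since $D_1D_0=0$, the formula \eqref{hom} gives
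\begin{equation}\label{gauge}
\hat L=R_1D_1\hat L .
\end{equation}
From now on $\|\cG\|_{m-1,p,1}\le C\eps$, and the same bound holds with $Q/m$ in place of $p$. In the next two subsections we show that $\hat L=0$.

\subsection{Dimension greater than three}
Here $\hat L$ is known only to lie in $S^{-1,p}_{loc}$, so the product $\cG*\hat L$ in \eqref{b1} is not yet defined. We approximate $A$ by smooth frames with controlled curvature.

\begin{lemma}\label{l:approx}
Let $n>1$. There are smooth, uniformly bounded $Sp$-valued maps $A_r$ on a neighborhood of $\overline\Omega$, converging to $A$ in $S^{1,Q}$ as $r\to0$, such that $W^{pc}(A_r)$ and $XN(A_r)$ are bounded in $L^{Q/2}(\Omega)$.
\end{lemma}
\begin{proof}
Let $\kappa_H'$ be the linearization of $\kappa_H$ at $A=1$. For an $\spa$-valued variation $a$, the variation $\dot\omega$ of $\omega$ begins with $-a$ in weight zero, and $d^\g\dot\omega$ is $\partial^*$-closed. By Section~\ref{s:bgg},
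\[
\kappa_H'a=\Pi d^\g\dot\omega=D_1\Pi\dot\omega=-D_1[a],
\]
where $[a]$ is the class of $a$ in $\spa/\g_0'\cong\cH^1$.

Choose $\chi$ with vanishing nonconstant moments up to a high order, and put $S^\g=\int\chi(y)\mathrm{Ad}(y)\rho_y^*\,dy$. This operator commutes with $d^\g=\mathrm{Ad}(x)^{-1}\circ d\circ\mathrm{Ad}(x)$, and it fixes forms with polynomial coefficients of low degree. Hence the operators $\Pi S^\g\cI$ commute with the $D_k$, fix affine functions of $z$, and are convolutions with $C_c^\infty$ kernels.

Split the space of matrices into $\{C=C^\dagger\}$, $\g_0'$, and a complement of $\g_0'$ in $\spa$, identified with $\cH^1$. Let $\Sigma$ act as $\Pi S^\g\cI$ on the last summand and as $f\mapsto f^1$ on the other two. Then $\Sigma f(x)=\int k(y)f(xy)\,dy$ with an operator-valued $k\in C_c^\infty$. It fixes affine functions of $z$ and commutes with $\pi'C=\frac12(C-C^\dagger)$. On $\spa$-valued functions,
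\begin{equation}\label{comm}
\kappa_H'\Sigma=\Sigma'\kappa_H',
\end{equation}
where $\Sigma'$ is again a convolution with a $C_c^\infty$ kernel. For $B\in Sp$ define
\[
\Sigma_{r,B}A(x)=B\int k(y)\bigl[B^{-1}A(x\,\delta_r\phi_By)\bigr]dy,
\]
and put $A_r(x)=\pi\bigl(\Sigma_{r,B(x)}A(x)\bigr)$ with $B=\pi(A^r)$.

Fix $x_0$ and let $e^2=r^{2-Q}\int_{B(x_0,Cr)}|XA|^2$, with $C$ large. By the H\"older inequality $e$ is uniformly small. Put $B_0=B(x_0)$, and pull back by the contact map $y\mapsto x_0\,\delta_r\phi_{B_0}y$. The frame $A$ becomes
\[
1+a(y)=B_0^{-1}A(x_0\,\delta_r\phi_{B_0}y),
\]
and the components of $\kappa_H$ of weight $j$ are multiplied by $r^j$. On a fixed ball $a$ is bounded, and $\|a\|_{S^{1,2}}\le Ce$ by the Poincar\'e inequality. The map $B$ becomes $\tilde B=1+O(e)$ in $C^3$.

The kernel of $\Sigma_{1,\tilde B}$ depends smoothly on $\tilde B$, and this operator fixes constants. Therefore $A_r$ becomes
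\begin{equation}\label{expand}
\pi(1+\Sigma_{1,\tilde B}\,a)=1+\Sigma\pi'a+O(e^2)\qquad\text{in }C^3\text{ near }0 .
\end{equation}
In particular, $A_r$ is well defined and uniformly bounded.

Now we use $\kappa_H(1+a)=0$. The components of $\kappa_H(1+a)$ have the form $c(1+a)Xa$ and $X(c(1+a)Xa)+Xa*Xa$, and $a-\pi'a=-\frac12a^\dagger a$. Hence $\kappa_H'\pi'a$ is a sum of terms $f$ and $Xf$ with $\|f\|_{L^1}\le Ce^2$. By \eqref{comm}, $\kappa_H'\Sigma\pi'a=O(e^2)$ in $C^1$. By \eqref{expand}, the same holds for the harmonic curvature of the transform of $A_r$. Scaling back, we get at $x_0$
\[
|W^{pc}(A_r)|+|XN(A_r)|+|XA_r|^2\le Cr^{-2}e^2\le C\mathcal M(|XA|^2).
\]
The right-hand side lies in $L^{Q/2}$.

Finally, let $x_0$ be an $L^2$-Lebesgue point of $A$ and $XA$. By the Poincar\'e inequality, $a$ differs by $o(r)$ in $L^2$ from an affine function of $z$. Its linear part is the transform of $XA(x_0)$, and is $\spa$-valued up to $o(r)$. Since $\Sigma$ fixes affine functions, \eqref{expand} gives $A_r(x_0)\to A(x_0)$ and $XA_r(x_0)\to XA(x_0)$. Dominated convergence completes the proof.
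\end{proof}

Solve \eqref{fix} for $A_r$ in $\cS^{0,Q}_1$, and denote the resulting objects by $v_r$, $u_r$, $\hat L_r$, $\cG_r$, $\cZ_r$. The terms $L(A_r)-L(A)$ and $\mathcal B_{A_r}(v)-\mathcal B_A(v)$ are bounded in $\cS^{-1,Q}_2$ and tend to zero locally. So they tend to zero in $\cS^{-1,Q}_3$. Subtracting the two equations \eqref{fix} and using Proposition~\ref{p:poin} with $a=1$, we find
\[
\|v_r-v\|_{0,Q,2}\le C\eps\|v_r-v\|_{0,Q,2}+o(1).
\]
Thus $\cG_r\to\cG$ in $L^Q_{loc}$, and $\hat L_r\to\hat L$ as distributions.

Since $A_r$ is smooth, $L(A_r)+\mathcal B_{A_r}(v_r)\in\cS^{0,Q/2}_2$. Hence $u_r\in S^{2,Q/2}_{loc}$ and $\hat L_r\in\cS^{0,Q/2}_2$. By density, \eqref{b1} holds for $(A_r,u_r)$. We have $Q/3>1$, so $L^{Q/3}\subset S^{-1,Q/2}$ locally. Therefore \eqref{gauge} and \eqref{b1} give
\begin{equation}\label{apriori}
\|\hat L_r\|_{0,Q/2,2}\le C\eps\|\hat L_r\|_{0,Q/2,2}+C\|\cZ_r\|_{0,Q/2,2}.
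\end{equation}
The last term is bounded by Lemma~\ref{l:approx}. So $\hat L\in\cS^{0,Q/2}_2$, and $\hat L_r\to\hat L$ weakly in $L^{Q/2}_{loc}$.

Also $\cZ_r\to0$ weakly in $L^{Q/2}_{loc}$. Indeed, $N(A_r)\to0$ in $L^Q$, while $W^{pc}(A_r)$ and $XN(A_r)$ are bounded in $L^{Q/2}$ and tend to zero as distributions. Since $\cG_r$ converges strongly, we can pass to the limit in \eqref{b1} and get $D_1\hat L=\cG*\hat L$. Now \eqref{apriori} holds for $\hat L$ without its last term. Hence $\hat L=0$.

\subsection{The three dimensional case}
Let $n=1$. Now $\hat L\in\cS^{0,2}_2$, and \eqref{b2} holds by Section~\ref{s:weak}. The term $\cG_2*\hat L$ lies only in $L^1$, which is not contained in $S^{-2,2}$. We use the constraint $D_2D_1=0$, through an inequality of the type found by Bourgain and Brezis \cite{BB}. The idea of the proof, to replace a logarithmic kernel by a bounded one, is that of Maz'ya \cite{Ma} and Mironescu \cite{Mi} in the Euclidean case.

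\begin{lemma}\label{l:bb}
Let $n=1$, and let $\phi=\phi_0+\phi_1\in S^{-2,2}(\bG)$ be $\cH^2$-valued, with $D_2\phi=0$. Then
\[
\|\phi\|_{S^{-2,2}}\le C\bigl(\|\phi_0\|_{S^{-2,2}}+\|\phi_1\|_{L^1}\bigr).
\]
\end{lemma}
\begin{proof}
Let $\mathsf p$ be the heat kernel at time one of $\Delta=-X_1^2-X_2^2$. It is a Schwartz function. The adjoint $D_2^*$ is a multiple of the symmetrized horizontal Hessian. So there is a row $P$ of test functions for which the matrix kernel $k=\mathsf p\,\mathrm{Id}-D_2^*P$ vanishes at $0$. Let $T_r$ be convolution on the right with $k\circ\delta_{1/r}$, and put
\[
b_s(\phi,\phi')=\int_s^1\langle\phi,T_r\phi'\rangle\,\frac{dr}r,\qquad 0<s<1.
\]
Since $k(0)=0$ and $k$ decays, the kernel of $b_s$ is bounded uniformly in $s$. Thus $b_s$ is uniformly bounded on $L^1\times L^1$.

It is also uniformly bounded on $S^{-2,2}\times S^{-2,2}$. Indeed, moving four horizontal derivatives onto the kernel produces $\int_s^1r^{-4}\tilde k\circ\delta_{1/r}\,dr/r$, with $\tilde k$ a Schwartz function of mean zero. This is bounded on $L^2$ by the Cotlar--Stein lemma. Fewer derivatives produce an integrable kernel.

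Since $D_2\phi=0$, the term $D_2^*P$ does not contribute to $b_s(\phi,\phi)$. By the spectral theorem,
\[
\lim_{s\to0}b_s(\phi,\phi)=\int_0^1r^3\langle\phi,e^{-r^2\Delta}\phi\rangle\,dr\ge C^{-1}\|\phi\|^2_{S^{-2,2}} .
\]
The lemma follows from $b_s(\phi,\phi)=b_s(\phi_1,\phi_1)+b_s(\phi_0,\phi)+b_s(\phi-\phi_0,\phi_0)$.
\end{proof}

Write \eqref{b2} as $D_1\hat L=f_0+f_1$, with $f_0=X(\cG*\hat L)$ and $f_1=\cG_2*\hat L$. Put $\ell=\|\hat L\|_{0,2,2}$. Since $\cG\in L^4$, $\cG_2\in L^2$ and $S^{-1,4/3}\subset S^{-2,2}$ locally, we have
\[
\|f_0\|_{-2,2,4}+\|f_1\|_{0,1,4}\le C\eps\ell .
\]
Locally $L^1\subset S^{-2,4/3}$, so \eqref{gauge} first gives $\|\hat L\|_{0,4/3,2}\le C\eps\ell$.

On each rescaled ball take a cut-off function $\varphi$, and apply Lemma~\ref{l:bb} to
\[
D_1(\varphi\hat L)=\bigl(\varphi f_0+[D_1,\varphi]\hat L\bigr)+\varphi f_1 .
\]
The commutator has order one, so its $S^{-1,4/3}$ norm is bounded by the $L^{4/3}$ norm of $\hat L$. We obtain $\|D_1\hat L\|_{-2,2,4}\le C\eps\ell$. Now \eqref{gauge} gives $\ell\le C\eps\ell$, and $\hat L=0$.

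\subsection{Construction of the chart}
Let $n\ge1$. We know that $\hat L=0$ and $\kappa_H=0$. By Proposition~\ref{p:bianchi}, $\varpi$ and $\hat\kappa$ vanish in weights at most $m+1$. The $\g_0'$-component of the structure equation then shows that $\mathcal R=d\Gamma+\Gamma\wedge\Gamma$ vanishes in these weights. We regard $\Gamma$ as a matrix acting on $\g_{-1}$.

\begin{lemma}\label{l:g}
There is a map $g:\Omega\to G_0'$ with $dg=g\Gamma$, which lies in $S^{1,q}_{loc}$ for all $q<Q$.
\end{lemma}
\begin{proof}
Let $q=Q-1$, and use Proposition~\ref{p:poin} for $\VV=\R$ and $a=1$. Locally $S^{1,q}\cdot L^Q\subset L^q$. So the linear equation $g=1+R_0(g\Gamma|_{\mathbb H})$ has a matrix solution with $\|g-1\|_{1,q,1}\le C\eps$, and this solution commutes with $I_0$. Let $\psi$ be the horizontal part of $\tilde\psi=dg-g\Gamma$. As in \eqref{gauge}, $\psi=R_1D_1\psi$.

For smooth data we have
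\[
d\tilde\psi=-\tilde\psi\wedge\Gamma-g\mathcal R,\qquad D_1\psi=\Pi d\tilde\psi .
\]
The horizontal part of the first identity gives $\tilde\psi(\xi)=X\psi+\cG*\psi+g*\mathcal R^{(2)}$. Hence, up to terms containing $\mathcal R$ in weights at most $m+1$,
\[
D_1\psi=\cG*\psi\quad(n>1),\qquad D_1\psi=X(\cG*\psi)+\cG_2*\psi\quad(n=1).
\]
These identities persist for our data by approximation. Indeed, $\mathcal R^{(2)}\in S^{-1,Q}$ if $n>1$, while $\mathcal R^{(2)}\in L^2$ and $\mathcal R^{(3)}\in S^{-1,2}$ if $n=1$, and these can be multiplied by $g\in S^{1,q}$.

Locally $L^Q\cdot L^q\subset S^{-1,q}$, and for $n=1$ also $L^2\cdot L^3\subset S^{-2,3}$. Therefore $\|\psi\|_{0,q,2}\le C\eps\|\psi\|_{0,q,2}$. So $\psi=0$, and then $\tilde\psi=0$.

Since $\Gamma+\Gamma^\dagger=0$, the matrix $gg^\dagger$ is constant. It is invertible, because $g$ is close to $1$ on a set of positive measure. Replacing $g$ by $g(x_0)^{-1}g$ for a generic $x_0$, we get $g\in G_0'$. Finally $\log|g|\in S^{1,Q}_{loc}$. By the Trudinger inequality $g$ lies in every $L^r_{loc}$, $r<\infty$, and so $Xg\in L^q_{loc}$ for all $q<Q$.
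\end{proof}

Put $\gamma=e^{uE}g$ and $\beta=\gamma\cdot\hat\omega_-$, so that $\beta_{-2}=e^{-2u}\eta$ and $\beta_{-1}=e^{-u}g\,\hat\omega_{-1}$. The coefficients of $\beta$ lie in $L^q_{loc}$ for all $q<Q$. Since $d\gamma=\gamma\hat\omega_0$,
\[
d\beta+\tfrac12[\beta,\beta]=\gamma\cdot\bigl(\hat\kappa_{-2}+\hat\kappa_{-1}-[\eta,\hat\omega_1]\bigr).
\]
The right-hand side involves only weights at most $2$ of $\hat\kappa$ and $\varpi$, so it vanishes.

By the Euclidean Poincar\'e lemma, $\beta_{-1}=dZ$ and $\beta_{-2}+\frac12[Z,dZ]=d\tau$. The map $\Phi=(Z,\tau)$ lies in $W^{1,q}_{loc}$ for $2n+1<q<Q$, so it is continuous. It satisfies $\Phi^*\omega^0=\beta$. Thus
\[
\Phi^*\eta=e^{-2u}\eta,\qquad\Phi'=e^{-u}gA^{-1},\qquad \Phi'I=I_0\Phi',
\]
and $\Xi:=(\Phi')^{-1}X\Phi'$ is an expression $\cG$, so it lies in $S^{m-1,p}_{loc}$.

\begin{lemma}\label{l:inj}
The map $\Phi$ is injective near $0$.
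\end{lemma}
\begin{proof}
Let $x\ne y$ be close to $0$. After translations and a dilation, we may assume that $x=0$, $\Phi(0)=0$ and $\mathrm{dist}(0,y)=1/2$. The $L^Q$ norm of $\Xi$ is scale invariant, so it is at most $C\eps$ on $B(0,1)$.

Let $\bar\Phi'$ be the mean of $\Phi'$ on this ball. For every constant row vector $c$, the Sobolev--Poincar\'e inequality gives
\[
\|c\Phi'-c\bar\Phi'\|_{L^{2Q}}\le C\|c\Phi'\Xi\|_{L^{2Q/3}}\le C\eps\|c\Phi'\|_{L^{2Q}} .
\]
Hence $\|c\Phi'\|_{L^{2Q}}\le C|c\bar\Phi'|$. As $\Phi'$ is invertible almost everywhere, $\bar\Phi'$ is invertible, and $\|(\bar\Phi')^{-1}\Phi'-1\|_{L^{2Q}}\le C\eps$.

Choose $x_1$ with $|(\bar\Phi')^{-1}\Phi'(x_1)-1|\le C\eps$. Compose $\Phi$ with the automorphism of $\bG$ defined by the conformally symplectic matrix $\Phi'(x_1)^{-1}$. Then $\|XZ-Xz\|_{L^{2Q}}\le C\eps$, and the Morrey inequality gives $|Z-z|\le C\eps$. Since $X\tau=\frac12[Z,XZ]$ and $Xt=\frac12[z,Xz]$, it gives also $|\tau-t|\le C\eps$. Therefore $\Phi(y)\ne0$.
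\end{proof}

By invariance of domain, $\Phi$ is a flat chart near $0$.

If $mp>Q$, then $\Xi\in L^{mp}_{loc}$, so $\log|(\Phi')^{\pm1}|$ is locally bounded. It follows that $(\Phi')^{\pm1}$ are continuous and of class $S^{m,p}_{loc}$. If $I$ is smooth, take $A$ smooth and $mp>Q$. The trace of $\hat L=0$ says that $\sum X_j^2u$ is a quadratic polynomial in $Xu\in L^{mp}_{loc}$ with smooth coefficients. The subelliptic estimates of \cite{Fo} show by iteration that $u$ is smooth, and then so are $g$ and $\Phi$. This completes the proof of Theorem~\ref{main1}. \qed

\section{A remark on the Cartan--Chern--Moser theorem in the CR case}\label{s:cr}

Let $J$ be a complex structure on $\mathbb H$ which preserves $d\eta$ and has Levi form of fixed signature $(k,n-k)$. Its harmonic curvature consists of the Nijenhuis tensor and the Chern--Moser tensor \cite{ChM} if $n>1$, and is the Cartan tensor if $n=1$. Define flat charts as in Definition~\ref{d:chart}, with the Heisenberg group $(\bG,\eta,J_0)$ of the same signature as the target.

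\begin{thrm}\label{t:cr}
Let $J\in L^\infty_{loc}\cap S^{m,p}_{loc}$, $Q/m\le p<\infty$. Then $M$ is covered by flat charts if and only if the harmonic curvature of $J$ vanishes as a distribution.
\end{thrm}
\begin{proof}
Replace $\g$ by $\mathfrak{su}(k+1,n-k+1)$, $I_0$ by $J_0$ and $G_0'$ by $U(k,n-k)$. The two graded Lie algebras have the same complexification, so the statements on $\cH^1$, $\cH^2$ and $V$ remain true \cite[Section 4.2.4]{CS}. The identity $I_0^2=id$ entered the proof of Theorem~\ref{main1} only in the last step of Lemma~\ref{l:frame}, for $n=1$. In the CR case $\mathcal O$ is then a disc, and a global smooth section of $Sp\to\mathcal O$ provides the frame. The rest of the proof is unchanged.
\end{proof}

Theorem~\ref{t:cr} concerns abstract structures on a smooth contact manifold, in every dimension and signature. It is therefore complementary to the results of \cite{KZ} for hypersurfaces in $\mathbb C^2$, where the contact distribution itself has finite smoothness. The example of Theorem~\ref{main2} is paracontact, and we do not claim that the exponent in Theorem~\ref{t:cr} is sharp.

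\end{document}
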